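# Pricing Two-Sided Queues through Per-Type Quotas: Optimal Regret and Backlog with Unknown Demand and Supply

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform posts prices to $n$ types of customers and servers, queues those who arrive, and matches compatible pairs. It does not know how arrival rates respond to prices. We determine how much profit it must lose over $T$ periods if at most $nb$ agents may wait at any time. For smooth concave profit curves, we give a polynomial-time policy with regret $\widetilde O\big(n(\sqrt T+T/b^2)\big)$ that respects this limit on every sample path. We prove a matching lower bound for all policies. In particular, regret $\widetilde O(\sqrt T)$ is compatible with queues of length $T^{1/4}$. The best earlier guarantee known to us stops at regret $\widetilde O(T^{5/6})$. Without smoothness we obtain $\widetilde O(n^{3/2}\sqrt T+nT/b)$, which is optimal in $T$ and $b$. Our policy gives each type an arrival quota, lets a local controller fill the quota exactly, and learns the quotas by optimism.

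## 1. Introduction

Ride-hailing, delivery and freelance platforms control both sides of their markets through prices. A lower fare attracts more riders, and a higher wage attracts more drivers. Any imbalance between the two becomes a queue. When the demand and supply curves are known, the cost of short queues is well understood: holding them near length $b$ loses profit at a rate of order $1/b^2$ (Varma et al. 2023).

When the curves are unknown, the platform must experiment, and its experiments unbalance the market. Yang and Ying (2024) introduced this learning problem. Yang, Varma and Ying (2025) obtained regret $\widetilde O(T^{1-\gamma})$ with average queue length $\widetilde O(T^{\gamma/2})$, which is the trade-off for known curves. Their result requires $\gamma\le 1/6$, so the regret bound never falls below $T^{5/6}$. Two questions remain:

> *How far does this trade-off extend when the curves must be learned? Can a platform reach $\sqrt T$ regret and still keep its queues short?*

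We answer both with an idea that Deng, Golrezaei, Jaillet, Liang and Mirrokni (2023) developed for advertising. They coordinate ad channels through quantities (per-channel budgets) in place of price-like ROI targets. Each channel's return is a concave function of its budget, and these functions can be learned with upper confidence bounds (UCB). We treat each agent type as a channel and its arrival quota as its budget. The planner can then experiment freely, because it only ever selects quotas that can be matched with each other.

### 1.1. Main contributions

**1. Quotas can be filled exactly.** Deng et al. assume that each channel spends its budget optimally. Here the channel has to be built. In Section 3 we give a controller that admits exactly $q$ agents in $k$ periods without knowing the curve. For smooth curves, its expected profit is within a polylogarithmic amount of the fluid value.

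**2. The full trade-off.** Theorem 4.4 gives regret $\widetilde O(n(\sqrt T+T/b^2))$ with backlog at most $nb$ at all times. It does not need strong concavity, an interior optimum, or any condition on the compatibility graph. For fixed $n$, the results compare as follows.

| | Regret | Average queue | Maximum queue | Range |
|---|---|---|---|---|
| Yang and Ying (2024) | $T^{1-\gamma}$ | $T^{\gamma}$ | $T^{\gamma}$ | $\gamma\le1/6$ |
| Yang, Varma and Ying (2025) | $T^{1-\gamma}$ | $T^{\gamma/2}$ | $T^{\gamma}$ | $\gamma\le1/6$ |
| Theorem 4.4 (smooth) | $T^{1-\gamma}$ | $T^{\gamma/2}$ | $T^{\gamma/2}$ | $\gamma\le1/2$ |
| Theorem 5.1 (nonsmooth) | $T^{1-\gamma}$ | $T^{\gamma}$ | $T^{\gamma}$ | $\gamma\le1/2$ |

Logarithmic factors are omitted.

**3. Curves with kinks.** Section 5 removes the smoothness assumption. The cost of short queues then becomes $T/b$.

**4. Lower bounds for all policies.** Section 6 shows that the smooth bound is optimal in $n$, $T$ and $b$, and that the nonsmooth bound is optimal in $T$ and $b$, up to logarithms.

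### 1.2. Related works

**Pricing in queues.** The inverse-square law appears in the power–delay trade-off of Berry and Gallager (2002), and in queue pricing in Kim and Randhawa (2018) and Varma et al. (2023). The two papers of Yang and coauthors are the closest to ours. They also optimize over rates, and they convert rates into prices by bisection, a device that we reuse. Their optimizer is zeroth-order gradient ascent. Yang, Varma and Ying prove their trade-off optimal within a class of policies, apart from the restriction on $\gamma$. A separate literature learns service rates for scheduling and does not set prices (Freund et al. 2023, Bae and Lee 2026).

**Budgets and re-solving.** We take the budget decomposition and the use of UCB on each channel's curve from Deng et al. (2023), but none of their theorems. Their analysis treats the dual variables as arbitrary contexts and gives regret of order $T^{2/3}$. Ours compares every plan with one fixed optimal dual. Our controller periodically re-targets the unfilled quota, as in the re-solving policies of Jasin (2014).

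**Bandits with shape constraints.** Regret of order $\sqrt T$ for convex bandits goes back to Agarwal et al. (2013). Their model has no queues and lets the learner choose its argument directly. Our confidence sets use multiscale tests in the manner of Dümbgen (2003). Our counting lemma resembles an eluder argument (Russo and Van Roy 2013), and we discard errors that are small relative to gaps, as Simchowitz and Jamieson (2019) do. The $\sqrt T$ lower bound uses an uninformative price (Broder and Rusmevichientong 2012).

## 2. Preliminaries

**The market.** There are $n\ge2$ types, divided into customer types and server types. A bipartite graph with edge set $E$ specifies which types can be matched. In each period $t\in[T]$, where $T\ge2$, the platform posts a price to each type. We write a wage as a negative price.

Type $i$ has a continuous, strictly decreasing curve $F_i$ on $[0,1]$. Its values lie in $[0,1]$ for customers and in $[-1,0]$ for servers. Posting $F_i(\lambda)$ brings one arrival with probability $\lambda$, and none otherwise. Arrivals are independent across types given the past and the posted prices. An arrival pays the price and joins its queue. The platform may then match waiting agents along edges, and matched agents leave. The *backlog* $Q(t)$ is the total number waiting at the end of period $t$, with $Q(0)=0$.

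The platform observes the arrivals. It knows the graph, $T$, a constant $L\ge1$, and the end prices $F_i(0)$ and $F_i(1)$. Posting $F_i(0)$ *closes* type $i$, and posting $F_i(1)$ *opens* it. The expected one-period profit from type $i$ at rate $\lambda$ is $r_i(\lambda)=\lambda F_i(\lambda)$.

**Assumption 2.1 (Regular curves).** Each $r_i$ is concave and $L$-Lipschitz, and each $F_i^{-1}$ is $L$-Lipschitz.

**Assumption 2.2 (Smoothness).** Each $r_i$ has an $L$-Lipschitz derivative.

Assumption 2.1 is in force throughout.

**The fluid problem.** Let $\mathcal P$ be the set of $\lambda\in[0,1]^n$ such that $\lambda_i=\sum_{e\ni i}f_e$ for some flow $f\in\mathbb R_+^E$. We use the standard fluid benchmark:
$$
\mathrm{OPT}=\max_{\lambda\in\mathcal P}\sum_i r_i(\lambda_i),\qquad \mathrm{Reg}=T\cdot\mathrm{OPT}-\mathbb E[\text{total profit}].
$$
Fix a maximizer $\lambda^*$. The optimality conditions give supergradients $y_i$ of $r_i$ at $\lambda_i^*$ such that $y^\top(\lambda-\lambda^*)\le0$ on $\mathcal P$. Define the *gap*
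$$
\Delta_i(x)=r_i(\lambda_i^*)+y_i(x-\lambda_i^*)-r_i(x).
$$
It is convex, nonnegative, and zero at $\lambda_i^*$. The gaps are used only in the analysis.

**Notation and organization.** Put $\ell=\lceil\log_2(nLT)\rceil$ and $\kappa=\sqrt{2\ell}$. The notation $O(\cdot)$ hides absolute constants, and $\widetilde O(\cdot)$ also hides powers of $L$ and $\ell$. Section 3 shows how to implement quotas, and Sections 4 and 5 show how to learn them. Section 6 gives the lower bounds. All proofs are in the appendices.

## 3. On the efficacy of per-type quotas as levers

Time is divided into blocks of $H+2$ periods, where $1\le H\le T$. Set $w=90\ell\sqrt H$.

Our first routine controls one type. It must admit $q$ agents in $k$ periods, where $1\le k\le H$ and $0\le q\le k$ are integers. Let $\nu=q/k$. At any time, let $K$ be the number of periods left and $R$ the number of arrivals still owed. Then $Z=\nu K-R$ measures how far the arrivals are ahead of schedule.

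> **Algorithm 1: Fill$(k,q)$.**
>
> 1. *Stages.* A stage that starts in state $(K,R)$ lasts $\lceil K/2\rceil$ periods and has the fixed target $\nu'=R/K$. It starts with the price bracket $[F_i(1),F_i(0)]$.
> 2. *Tests.* A stage is a sequence of tests. A test repeatedly posts the midpoint of the bracket. After $m$ periods of the test, let $S$ be its number of arrivals minus $\nu'm$. If $S>2\kappa\sqrt m$, keep the upper half of the bracket and start a new test. If $S<-2\kappa\sqrt m$, keep the lower half and start a new test.
> 3. *Overrides.* In any period with $R=0$ or $Z>w-1$, close the type instead. In any period with $R=K$ or $Z<1-w$, open it instead. These periods count toward the stage but not toward any test.

A test is *accurate* if, for every $m$ up to its length, the number of arrivals in its first $m$ periods is within $\kappa\sqrt m$ of $m$ times its true rate.

**Lemma 3.1 (Filling a quota).** On every sample path, Fill admits exactly $q$ agents and keeps $|Z|\le w$. If its tests are accurate, the true rates $\lambda_t$ in its $k$ periods satisfy
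$$
\sum_t(\lambda_t-\nu)^2\le 36000\,\ell^3 .
$$
With probability at least $1-1/(2T)$, all tests of all types over the horizon are accurate.

Because the quota is met exactly, the first-order effects of rate errors on expected profit cancel. For smooth curves, only the squared errors remain.

The second routine coordinates the types. Its input is a function $U_i$ for each type on a grid $\mathcal X=\{0,1/N,\dots,1\}$, where $H\le N\le T$. Let $\widehat U_i$ be the least concave function on $[0,1]$ that is at least $U_i$ on $\mathcal X$. It is piecewise linear and equals $U_i$ at its breakpoints, among which we count $0$ and $1$.

> **Algorithm 2: Block$(U,H)$.**
>
> 1. *Plan.* Choose $\lambda\in\mathcal P$ maximizing $\sum_i\widehat U_i(\lambda_i)$, with a fixed tie-breaking rule. Choose a flow $f$ that induces $\lambda$ and has at most $n$ nonzero entries. Set $M_e=\lfloor Hf_e\rfloor$ and $q_i=\sum_{e\ni i}M_e$.
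> 2. *Split.* For each type, write $q_i/H=(1-\theta)x^-+\theta x^+$, where $\theta\in[0,1]$ and $x^-<x^+$ are consecutive breakpoints of $\widehat U_i$. Set $k^+=\lfloor\theta H\rfloor$, $k^-=H-k^+$ and $q^\pm=\lfloor k^\pm x^\pm\rfloor$.
> 3. *Price.* Give period $t\le H$ of the block to Fill$(k^+,q^+)$ if $\lfloor t\theta\rfloor>\lfloor(t-1)\theta\rfloor$, and to Fill$(k^-,q^-)$ otherwise. In the last two periods, open or close the type so as to admit the $q_i-q^--q^+$ missing agents.
> 4. *Match.* By the end of period $t\le H$, make $\lfloor(M_et/H-w')^+\rfloor$ matches in total on edge $e$, where $w'=2w+3$. Complete all $M_e$ matches at the end of the block.

A basic feasible solution provides the flow in step 1. We call each nonempty call to Fill a *run*. Run $j$ has a *level* $x_j$, which is its $x^-$ or $x^+$, a length $k_j$, and a realized profit $Y_j$.

**Lemma 3.2 (Quotas keep queues short).** For every input and every sample path, Block can be carried out. If it starts with empty queues, then it ends with empty queues, and the backlog never exceeds $560\,n\ell\sqrt H$.

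The backlog is therefore controlled whatever the learner believes about the curves.

## 4. Learning per-type quotas under bandit feedback

In this section we impose Assumption 2.2.

### 4.1. Choosing quotas with Quota-UCB

Set $N=H$ and $\beta=20000L\ell^3$. A *group* consists of all completed runs of one type whose levels lie in a given interval and whose lengths lie in a given range $[2^c,2^{c+1})$. Let $\mathcal G_i$ be the set of concave, $L$-Lipschitz functions $g:\mathcal X\to[-1,1]$ such that every group $\mathcal J$ of type $i$ satisfies
$$
\Big|\sum_{j\in\mathcal J}\big(Y_j-k_jg(x_j)\big)\Big|\le 2L\kappa\Big(\sum_{j\in\mathcal J}k_j\Big)^{1/2}+\beta|\mathcal J|. \tag{1}
$$

> **Algorithm 3: Quota-UCB.**
>
> 1. Set $H=\min\{\lfloor\sqrt T\rfloor,\lfloor(b/(560\ell))^2\rfloor\}$. If $H=0$, keep all types closed.
> 2. While at least $H+2$ periods remain, set $U_i(x)=\max_{g\in\mathcal G_i}g(x)$ for all $i$ and $x\in\mathcal X$, and call Block$(U,H)$. If $\mathcal G_i$ is empty, use $U_i\equiv1$.
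> 3. Keep all types closed in the remaining periods.

Each value $U_i(x)$, and each plan, is the solution of a linear program of polynomial size.

### 4.2. Analyzing Quota-UCB

Fix a block. Let $X_i$ equal $x^+$ with probability $\theta$ and $x^-$ otherwise, using the values for type $i$. Call $\sigma_i=U_i-r_i$ the *surprise*. With expectations taken over the $X_i$ only, define
$$
\mathsf S=\sum_i\mathbb E\,\sigma_i(X_i),\qquad \mathsf S^*=\sum_i\mathbb E\big[\sigma_i(X_i)\mathbf 1\{\Delta_i(X_i)\le2\sigma_i(X_i)\}\big].
$$

**Proposition 4.1 (Regret decomposition).** Suppose each $U_i$ is $L$-Lipschitz and $U_i\ge r_i$ on $\mathcal X$. Then
$$
\mathrm{OPT}-\sum_i\mathbb E\,r_i(X_i)\le\mathsf S+\frac{3nL}H
\qquad\text{and}\qquad
\mathsf S\le2\mathsf S^*+\frac{3nL}H .
$$

The second inequality is the important one. A concave curve has too many degrees of freedom to be learned everywhere at a $\sqrt T$ cost. However, we pay for a surprise of size $\sigma$ only where the gap is $O(\sigma)$, and there the curve is within $O(\sigma)$ of a line. The next lemma shows that few such surprises can occur.

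**Lemma 4.2 (Few surprises).** Fix a type and drop its index. Let $\sigma>0$ and let $m\ge1$ be an integer. Let $x_1,\dots,x_P\in\mathcal X$, and let $g_1,\dots,g_P$ be concave functions on $\mathcal X$. Suppose that for every $s$:

- (a) $\Delta(x_s)\le4\sigma$ and $(g_s-r)(x_s)>\sigma$;
- (b) every interval that contains at least $m$ of $x_1,\dots,x_{s-1}$, counted with multiplicity, contains grid points $u,u'$ with $(g_s-r)(u)\ge-\sigma/10$ and $(g_s-r)(u')\le\sigma/10$.

Then $P\le1200\,m\ell^2$.

Neither of these two results uses smoothness. For a run $j$ of type $i$, write $\sigma_j$ for the surprise at $x_j$ at the start of its block, and $\Delta_j$ for $\Delta_i(x_j)$.

**Lemma 4.3 (Total surprise).** With probability at least $1-1/T$, all tests are accurate, $r_i\in\mathcal G_i$ for all $i$ at all times, and the runs of each type satisfy
$$
\sum_j k_j\sigma_j\mathbf 1\{\Delta_j\le2\sigma_j\}=O\big(L^2\ell^4\sqrt T+\beta T/H\big).
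$$

**Theorem 4.4 (Main result).** Under Assumptions 2.1 and 2.2, for every $b\ge1$, Quota-UCB keeps $Q(t)\le nb$ for all $t$ on every sample path, and
$$
\mathrm{Reg}=O\Big(L^2\ell^4\,n\sqrt T+L\ell^5\,\frac{nT}{b^2}\Big).
$$

Taking $b=T^{\gamma/2}$ gives the third row of the table in Section 1.1.

## 5. Generalizing to curves with kinks

Without Assumption 2.2, a run of length $k$ can lose about $\sqrt k$ in profit. Blocks should then be longer, but a long block spent on a poor plan is expensive. We therefore lengthen the blocks only while the plan performs as predicted.

Set $N=T$, $\alpha=200L\ell^{3/2}$ and $\bar H=\lfloor(b/(560\ell))^2\rfloor$. If $\bar H=0$, keep all types closed. Replace (1) by the requirement that $|Y_j-k_jg(x_j)|\le\alpha\sqrt{k_j}$ for every completed run. The policy works in *epochs*.

1. At the start of an epoch, compute the functions $U_i$ as before and set $H=1$. These functions stay fixed during the epoch.
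2. Call Block$(U,H)$. Compute its deficit $\Gamma=\sum_j\big(k_jU_{i(j)}(x_j)-Y_j\big)$, where $j$ ranges over the runs of the block and $i(j)$ is the type of run $j$.
3. If $\Gamma>200n\alpha\sqrt H$, start a new epoch. Otherwise set $H\leftarrow\min\{2H,\bar H\}$ and return to step 2.

The last block is shortened to fit the horizon. If at most two periods remain, all types are closed.

**Theorem 5.1 (Nonsmooth curves).** Under Assumption 2.1 alone, for every $b\ge1$, this policy keeps $Q(t)\le nb$ for all $t$ on every sample path, and
$$
\mathrm{Reg}=O\Big(L\ell^3\Big(n^{3/2}\sqrt T+\frac{nT}b\Big)\Big).
$$

## 6. Lower bounds

A policy can raise its profit by admitting customers at the end of the horizon and never serving them. A lower bound must therefore account for the final backlog.

**Theorem 6.1 (Optimality).** There is an absolute constant $c>0$ with the following property. Let $n$ be even, $L\ge4$ and $b\ge1$, and let the graph consist of $n/2$ disjoint edges. Consider any policy that satisfies $\frac1T\sum_t\mathbb E\,Q(t)\le nb$ on every instance of the class in question.

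- (i) Some instance satisfying Assumptions 2.1 and 2.2 has $\mathrm{Reg}+\mathbb E\,Q(T)\ge c\,n(\sqrt T+T/b^2)$.
- (ii) Some instance satisfying Assumption 2.1 has $\mathrm{Reg}+\mathbb E\,Q(T)\ge c\,n(\sqrt T+T/b)$.

If $Q(T)\le nb$ and $b\le c\sqrt T/2$, the term $\mathbb E\,Q(T)$ can be dropped after halving $c$. In that range, the minimax regret for smooth curves under the backlog limit $nb$ is $\widetilde\Theta(n(\sqrt T+T/b^2))$.

## 7. Additional discussions

**The price of learning.** The $nT/b^2$ lower bound holds even when the curves are known. For $b\le T^{1/4}$, learning therefore costs at most a polylogarithmic factor over knowing the curves, in the worst case. Longer queues, up to order $\sqrt T$, do not improve the rate.

**What remains open.** For nonsmooth curves, our bounds differ by a factor $\sqrt n$ in the learning term. We have not optimized constants or logarithms, and the constants are too large to use as stated. We also assume that each type responds only to its own price. With cross-price effects the profit is no longer separable, and Lemma 4.2 does not apply.

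## References

- Agarwal, Foster, Hsu, Kakade, Rakhlin (2013). Stochastic convex optimization with bandit feedback. *SIAM J. Optimization*.
- Bae, Lee (2026). Learning while scheduling jobs under context-dependent service rates: An anytime rate-optimal algorithm. arXiv:2610.06006.
- Berry, Gallager (2002). Communication over fading channels with delay constraints. *IEEE Trans. Information Theory*.
- Broder, Rusmevichientong (2012). Dynamic pricing under a general parametric choice model. *Operations Research*.
- Deng, Golrezaei, Jaillet, Liang, Mirrokni (2023). Multi-channel autobidding with budget and ROI constraints. arXiv:2302.01523.
- Dümbgen (2003). Optimal confidence bands for shape-restricted curves. *Bernoulli*.
- Freund, Lykouris, Weng (2023). Quantifying the cost of learning in queueing systems. *NeurIPS*.
- Jasin (2014). Reoptimization and self-adjusting price control for network revenue management. *Operations Research*.
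- Kim, Randhawa (2018). The value of dynamic pricing in large queueing systems. *Operations Research*.
- Russo, Van Roy (2013). Eluder dimension and the sample complexity of optimistic exploration. *NeurIPS*.
- Simchowitz, Jamieson (2019). Non-asymptotic gap-dependent regret bounds for tabular MDPs. *NeurIPS*.
- Varma, Bumpensanti, Maguluri, Wang (2023). Dynamic pricing and matching for two-sided queues. *Operations Research*.
- Yang, Varma, Ying (2025). Near-optimal regret-queue length tradeoff in online learning for two-sided markets. *NeurIPS*.
- Yang, Ying (2024). Learning-based pricing and matching for two-sided queues. arXiv:2403.11093.

---

# Appendices

We use the Azuma–Hoeffding inequality in the following form. Suppose $m$ martingale differences each lie conditionally in an interval of length $a$. Then their sum exceeds $a\kappa\sqrt m$ in absolute value with probability at most
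$$
2e^{-2\kappa^2}\le2(nT)^{-5}. \tag{2}
$$
Sequences that stop early are padded with zeros.

## A. Proofs for Section 3

### A.1. Proof of Lemma 3.1

**Guarantees on every path.** The two overrides never conflict, since $R=0$ implies $Z\ge0$ and $R=K$ implies $Z\le0$. They preserve $0\le R\le K$, so $R=0$ at the end. The value of $Z$ changes by at most one per period, and $|Z|$ cannot increase when $|Z|>w-1$. Hence $|Z|\le w$.

Each type performs at most $T$ tests, each of length at most $T$. The probability claim follows from (2) and a union bound.

**One stage.** Assume that the tests are accurate, and consider the periods before the first override. A test at true rate $\lambda$ that triggers a halving has $m|\lambda-\nu'|>\kappa\sqrt m$, and $\lambda-\nu'$ has the sign of $S$. So the bracket always contains $F_i(\nu')$. After $\ell$ halvings we have $|\lambda-\nu'|\le L2^{-\ell}\le1/T$, and no further halving is possible. A stage thus has at most $\ell+1$ tests.

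A test that reaches $m$ periods did not stop after $m-1$ periods. Therefore
$$
m(\lambda-\nu')^2\le9\kappa^2+1\le19\ell,\qquad |S|\le2\kappa\sqrt m+1\le4\sqrt{\ell m}.
$$
Summing over tests gives $\sum_t(\lambda_t-\nu')^2\le38\ell^2$ within the stage. By Cauchy–Schwarz, the number of arrivals in its first $u$ periods differs from $\nu'u$ by at most $6\ell\sqrt u$.

**Successive stages.** We claim that $|Z|\le80\ell\sqrt K$ at the start of each stage. This holds initially, when $Z=0$. A stage that does not begin with an override has $K\ge2$ and $\nu'=\nu-Z/K$. After $u$ of its periods, the new value $Z_u$ satisfies
$$
|Z_u|\le(1-u/K)|Z|+6\ell\sqrt u\le86\ell\sqrt K. \tag{3}
$$
At the end of the stage, the middle expression is at most $46\ell\sqrt K$. The number of periods left is $K'=\lfloor K/2\rfloor\ge K/3$, and $46\sqrt3<80$. This proves the claim.

There are at most $\ell$ such stages. Each contributes at most $76\ell^2+2Z^2/K\le12876\ell^2$ to $\sum_t(\lambda_t-\nu)^2$.

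**The override.** By (3), $|Z|\le w-1$ up to the first override. That override is therefore caused by $R=0$ or $R=K$, and it lasts until the end of the run. If it starts in the first period, it contributes nothing. Otherwise it starts with $K''\ge K/3$ periods left, where $K$ refers to the last stage considered above. The rate is then constant and equal to $\nu-Z_u/K''$. Its contribution is $Z_u^2/K''\le3\cdot86^2\ell^2$. The total is at most $36000\ell^3$. ∎

### A.2. Proof of Lemma 3.2

We have $k^-x^-+k^+x^+=q_i-(\theta H-k^+)(x^+-x^-)\in(q_i-1,q_i]$. Hence $q_i-q^--q^+\in\{0,1,2\}$, and exactly $q_i$ agents arrive in the block.

After $t\le H$ periods, the two runs have received $t^+=\lfloor t\theta\rfloor$ and $t^-=t-t^+$ periods. By Lemma 3.1 and the rounding of $q^\pm$, their total arrivals are within $2w+2$ of $t^-x^-+t^+x^+$. This quantity is within one of $q_it/H$. So the arrivals of type $i$ are within $w'$ of $q_it/H$.

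The prescribed match counts are nondecreasing in $t$. They use at most
$$
\sum_{e\ni i}(M_et/H-w')^+\le(q_it/H-w')^+
$$
agents of type $i$, so enough agents are present.

At most $n$ edges are used, and each lags $M_et/H$ by at most $w'+1$. The backlog is therefore at most $nw'+2n(w'+1)$. The last two periods add at most $2n$, giving $n(6w+13)\le560n\ell\sqrt H$. Finally, $q_i=\sum_{e\ni i}M_e$, so completing the matches empties all queues. ∎

## B. Proofs for Section 4

### B.1. Proof of Proposition 4.1

Each slope of $\widehat U_i$ is the slope of a chord of $U_i$, so $\widehat U_i$ is $L$-Lipschitz. Comparing at the nearest grid point gives $\widehat U_i\ge r_i-L/N$ on $[0,1]$. Since at most $n$ flows are rounded,
$$
\sum_i|H\lambda_i-q_i|\le2n. \tag{4}
$$
Put $\epsilon=3nL/H$. By (4) and the optimality of $\lambda$,
$$
\sum_i\mathbb E\,U_i(X_i)=\sum_i\widehat U_i(q_i/H)\ge\sum_i\widehat U_i(\lambda_i^*)-\frac{2nL}H\ge\mathrm{OPT}-\epsilon .
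$$
This proves the first inequality.

The vector $q/H$ lies in $\mathcal P$, and $\mathbb E X_i=q_i/H$. Hence
$$
\sum_i\mathbb E\,\Delta_i(X_i)=\mathrm{OPT}-\sum_i\mathbb E\,r_i(X_i)+y^\top(q/H-\lambda^*)\le\mathsf S+\epsilon .
$$
The terms of $\mathsf S$ that are omitted from $\mathsf S^*$ have $\sigma_i<\Delta_i/2$. Thus $\mathsf S\le\mathsf S^*+(\mathsf S+\epsilon)/2$, which is the second inequality. ∎

### B.2. Proof of Lemma 4.2

The gap is monotone on each side of $\lambda^*$. So $\{\Delta\le4\sigma\}$ splits into at most $82$ intervals, on each of which $\Delta\in[d,d+\sigma/10]$ for some $d$. Fix one such interval $I$ and keep only the points $x_s\in I$. It suffices to show that there are at most $14m\ell^2$ of them. Call an interval *heavy* at step $s$ if it contains at least $m$ of the retained points before $x_s$.

**Step 1: a forbidden configuration.** We claim that there is no $z\in I$ with $z\le x_s$ such that both $I\cap[0,z]$ and $[(z+x_s)/2,x_s]$ are heavy.

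The function $\phi=g_s-r-\Delta+d$ is concave, because $r+\Delta$ is affine. On $I$ it lies between $g_s-r-\sigma/10$ and $g_s-r$. By (a), $\phi(x_s)>0.9\sigma$. If such a $z$ existed, (b) would give a point $u\le z$ with $\phi(u)\ge-0.2\sigma$, and a point $u'\in[(z+x_s)/2,x_s]$ with $\phi(u')\le0.1\sigma$. But $u'$ is a convex combination of $u$ and $x_s$ with weight at least $1/2$ on $x_s$. Concavity gives $\phi(u')\ge0.35\sigma$, a contradiction. The mirror-image configuration is excluded in the same way.

**Step 2: counting.** Let $z$ be the median of the first $2m-1$ retained points. If there are fewer points, we are done. From then on, $I\cap[0,z]$ and $I\cap[z,1]$ are both heavy. Divide the later points into classes according to the sign of $x-z$ and the value of $\lfloor\log_2(N|x-z|)\rfloor$, with a separate class for $x=z$. There are at most $2\ell+1$ classes.

By symmetry, consider a class with $x\ge z$. If $x'\le x$ are both in this class, then $x'\in[(z+x)/2,x]$. By Step 1, each point $x$ of the class has fewer than $m$ predecessors in the class that are at most $x$.

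Let $z'$ be the median of the first $2m-1$ points of the class. All later points of the class must then be smaller than $z'$, and $I\cap[z',1]$ is heavy for them. Divide these points into at most $\ell$ subclasses according to $\lfloor\log_2(N(z'-x))\rfloor$. By the mirror image of Step 1, each point $x$ has fewer than $m$ predecessors in its subclass that are at least $x$. It also has fewer than $m$ that are at most $x$. So a subclass has at most $2m-1$ points.

The total is at most $(2m-1)\big(1+(2\ell+1)(1+\ell)\big)\le14m\ell^2$. Multiplying by $82$ proves the lemma. ∎

### B.3. Proof of Lemma 4.3

**Validity of the confidence sets.** Fix a type. Consider a run $j$ with prices $p_t$, rates $\lambda_t$, arrivals $A_t$, and quota $k_j\nu$. Define
$$
W_j=\sum_t\big(p_t-r'(\nu)\big)(A_t-\lambda_t).
$$
Since $\sum_tA_t=k_j\nu$ exactly,
$$
Y_j=k_jr(\nu)+W_j+\sum_t\big[r(\lambda_t)-r(\nu)-r'(\nu)(\lambda_t-\nu)\big].
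$$
Also $|k_j\nu-k_jx_j|<1$. When the tests are accurate, smoothness and Lemma 3.1 give
$$
|Y_j-k_jr(x_j)-W_j|\le L+18000L\ell^3\le\beta. \tag{5}
$$

Now fix an interval of levels and a range of lengths. List in time order the periods of all runs that fit this description. Membership in the list is decided before a period is played. The summands of the $W_j$ along the list are martingale differences with range at most $2L$. At the end of any block, the periods of the corresponding group form a prefix of the list.

There are $n$ types, at most $4T$ intervals of grid points, at most $T$ ranges, and at most $T$ prefix lengths. By (2), with probability at least $1-1/(2T)$ every group satisfies
$$
\Big|\sum_{j\in\mathcal J}W_j\Big|\le2L\kappa\Big(\sum_{j\in\mathcal J}k_j\Big)^{1/2}.
$$
Let $\mathcal E$ be the event that this holds and that all tests are accurate. Then $\Pr(\mathcal E)\ge1-1/T$. On $\mathcal E$, (5) shows that $r$ satisfies (1), so $r\in\mathcal G$ and $0\le\sigma_j\le2$.

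**Summing the surprises.** Work on $\mathcal E$ and consider the runs with $\sigma_j>0$ and $\Delta_j\le2\sigma_j$. Assign to each the powers of two $k$ and $\sigma$ for which $k\le k_j<2k$ and $\sigma<\sigma_j\le2\sigma$.

- The runs with $\sigma<T^{-1/2}$ contribute at most $2\sqrt T$ in total.
- Each run with $k\sigma<40\beta$ contributes at most $160\beta$, and there are at most $2T/H$ runs.

Fix any other pair $(k,\sigma)$, and set $m=\lceil(80L\kappa)^2/(k\sigma^2)\rceil$. Consider a group with lengths in $[k,2k)$ and at least $m$ runs. Apply (1) to $r$ and to any $g\in\mathcal G$. The $k_j$-weighted average of $(g-r)(x_j)$ over the group has absolute value at most
$$
\frac{4L\kappa}{\sqrt{mk}}+\frac{2\beta}k\le\frac\sigma{10}.
$$
In particular, one level in the group has $g-r\ge-\sigma/10$, and one has $g-r\le\sigma/10$.

List the runs assigned to $(k,\sigma)$ in time order, treating the $x^-$ runs and the $x^+$ runs as separate lists. Each list has at most one run per block. For each run, choose $g_s\in\mathcal G$ attaining $U$ at its level. Conditions (a) and (b) of Lemma 4.2 hold, so there are at most $2400m\ell^2$ such runs. Each contributes at most $4k\sigma$, for a total of
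$$
O\big(\ell^2(k\sigma+L^2\ell/\sigma)\big).
$$
Summing over powers of two with $T^{-1/2}\le\sigma\le1$ and $k\le H\le\sqrt T$ gives $O(L^2\ell^4\sqrt T)$. ∎

### B.4. Proof of Theorem 4.4

The backlog bound follows from Lemma 3.2. If $H=0$, then $b<560\ell$ and $\mathrm{Reg}\le nT=O(\ell^2nT/b^2)$. Assume now that $H\ge1$.

Let $W$ be the sum of $W_j$ over all runs of all types. It is a sum of bounded martingale differences, so $\mathbb EW=0$. Hence
$$
\mathrm{Reg}=\mathbb E[T\cdot\mathrm{OPT}-\text{profit}+W].
$$
The expression inside is at most $4LnT$, so the complement of $\mathcal E$ contributes at most $4Ln$.

On $\mathcal E$, consider one block. Replacing the weights $\theta H$ and $(1-\theta)H$ by the run lengths costs $O(n)$, as do the last two periods. By (5) and Proposition 4.1, the block contributes at most
$$
2\sum_{j\text{ in the block}}k_j\sigma_j\mathbf 1\{\Delta_j\le2\sigma_j\}+O(n\beta).
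$$
There are at most $T/H$ blocks, and the leftover periods cost at most $n(H+1)$. Lemma 4.3 now gives
$$
\mathrm{Reg}=O\big(nL^2\ell^4\sqrt T+n\beta T/H\big).
$$
Finally, $T/H=O(\sqrt T+\ell^2T/b^2)$. ∎

## C. Proof of Theorem 5.1

The backlog bound follows from Lemma 3.2. If $\bar H=0$, then $\mathrm{Reg}\le nT=O(\ell nT/b)$. Assume $\bar H\ge1$.

**Validity.** With probability at least $1-1/T$, all tests are accurate and every run has $|\sum_tp_t(A_t-\lambda_t)|\le\kappa\sqrt{k_j}$. The complementary event costs $O(n)$, so we work on this event. By Lemma 3.1 and Cauchy–Schwarz,
$$
|Y_j-k_jr(x_j)|\le\kappa\sqrt{k_j}+L\sqrt{36000\ell^3k_j}+L\le\alpha\sqrt{k_j}. \tag{6}
$$
So $r_i\in\mathcal G_i$ at all times.

**Each block has regret $O(n\alpha\sqrt H)$.** Fix an epoch. The vector $\lambda$ in step 1 of Block is the same throughout it. Let $\bar r_i$ interpolate $r_i$ linearly between the breakpoints of $\widehat U_i$, and put
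$$
\delta=\sum_i(\widehat U_i-\bar r_i)(\lambda_i)\le2n .
$$
In each block, $\mathsf S=\sum_i(\widehat U_i-\bar r_i)(q_i/H)$. Both functions are $L$-Lipschitz, so (4) gives $|\mathsf S-\delta|\le4nL/H$. Together with (6) and the rounding of the run lengths, this yields
$$
|\Gamma-H\delta|\le4nL+2n+n\alpha\sqrt{2H}\le2n\alpha\sqrt H. \tag{7}
$$

A block that does not end the epoch certifies that $\delta\le202n\alpha/\sqrt H$. The next block has parameter at most $2H$, and the first block has $H=1$. So every block satisfies $H\delta=O(n\alpha\sqrt H)$. By Proposition 4.1 and (6), its realized regret is at most $H\delta+O(n\alpha\sqrt H)=O(n\alpha\sqrt H)$.

**There are $O(n\ell^3)$ epochs.** If a block ends its epoch, (7) gives $\delta>198n\alpha/\sqrt H$. Proposition 4.1 then gives $\mathsf S^*\ge98n\alpha/\sqrt H$.

The sum $\mathsf S^*$ has at most $2n$ terms, so one of them is at least $49\alpha/\sqrt H$. The corresponding run length differs from $H$ times its weight by less than one, and surprises are at most $2$. Hence the block contains a run with
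$$
\Delta_j\le2\sigma_j\qquad\text{and}\qquad k_j\sigma_j\ge48\alpha\sqrt H\ge48\alpha\sqrt{k_j}.
$$
Select one such run from each finished epoch, and let $\sigma$ be the power of two with $\sigma<\sigma_j\le2\sigma$.

By (6), every function $g$ in a later confidence set satisfies $|(g-r)(x_j)|\le2\alpha/\sqrt{k_j}\le\sigma/12$. So the selected runs with a given type and a given $\sigma$ satisfy Lemma 4.2 with $m=1$. There are at most $\ell$ possible values of $\sigma$, and hence at most $1200n\ell^3$ finished epochs.

**Summation.** Within an epoch, the values of $H$ below $\bar H$ grow geometrically, apart from the shortened last block. Their square roots therefore sum to $O(\sqrt{\text{epoch length}})$. There are at most $T/\bar H$ blocks with $H=\bar H$. By Cauchy–Schwarz over the epochs,
$$
\mathrm{Reg}=O\Big(n\alpha\big(\sqrt{n\ell^3T}+T/\sqrt{\bar H}\big)\Big),
$$
which implies the stated bound. ∎

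## D. Proof of Theorem 6.1

Consider one customer–server pair, with rates $\lambda_t$ and $\mu_t$. Let $D_t$ be its customer arrivals minus its server arrivals through period $t$. Then $|D_t|$ is at most the pair's backlog.

In each instance below, the optimum is interior, and the supergradients of the pair can be taken to be $y$ and $-y$ with $|y|\le1$. Let $G$ be the expected sum of the pair's two gaps over all periods. The pair's regret equals $G-y\,\mathbb E D_T$, so
$$
\mathrm{Reg}+\mathbb E\,Q(T)\ge\sum_{\text{pairs}}G. \tag{8}
$$

### D.1. The cost of learning

Let $h(x)=x(1-x)(x-\tfrac12)$ and $\eta=T^{-1/4}/4$. Every server has the curve $-\mu/2$. Each customer has either the *base* curve $1-\lambda/2$ or the *perturbed* curve $1-\lambda/2+\eta h(\lambda)$. The two curves have the same end prices, and both assumptions hold with $L=4$.

For the base curve, the optimal rate is $1/2$, and the gaps are $(\lambda-\frac12)^2/2$ and $(\mu-\frac12)^2/2$. For the perturbed curve, the pair's fluid profit has derivative $\eta/8$ at $1/2$ and second derivative in $[-3,-7/4]$. Its optimal rate $\lambda^*$ is thus interior and at least $1/2+\eta/24$. The server's gap is $(\mu-\lambda^*)^2/2$.

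Fix one pair and the curves of all other pairs. Use the subscripts $0$ and $1$ for its base and perturbed cases. A given price induces customer rates related by $\lambda_0=\lambda_1-2\eta h(\lambda_1)$. This gives $|\lambda_1-\frac12|\le2|\lambda_0-\frac12|$, and
$$
\mathrm{kl}(\lambda_0,\lambda_1)\le\frac{(\lambda_0-\lambda_1)^2}{\lambda_1(1-\lambda_1)}\le4\eta^2\big(\lambda_0-\tfrac12\big)^2 .
$$
By the chain rule, the divergence between the two laws of the history is at most $8\eta^2G_0$. Either $G_0\ge\sqrt T$, or this divergence is at most $1/2$. In the latter case, Pinsker's inequality bounds the total variation distance by $1/2$.

Let $\mathcal B$ be the event that $\mu_t\le1/2+\eta/48$ in at least half of the periods. The server's gaps sum to at least $(T/4)(\eta/48)^2$ on $\mathcal B$ in the perturbed case, and on the complement of $\mathcal B$ in the base case. In either alternative above, $G_0+G_1=\Omega(\sqrt T)$.

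Average over independent uniform choices of the customer curves and apply (8). Some smooth instance then has $\mathrm{Reg}+\mathbb E\,Q(T)=\Omega(n\sqrt T)$.

### D.2. The cost of short queues

If $b^2>T/6000$, then $T/b^2\le T/b=O(\sqrt T)$, and D.1 proves both claims. Assume $b^2\le T/6000$.

On any instance, at least half of the pairs satisfy $\sum_t\mathbb E|D_t|\le4bT$. Fix such a pair. There is a time $\tau\in[T/2,T]$ with $\mathbb E|D_\tau|\le8b$. Put $a=\lceil32b\rceil\le33b$. By Markov's inequality,
$$
\sum_{t\le\tau}\Pr(|D_{t-1}|<a)\ge\tau-T/8\ge3T/8 .
$$

Let $\psi(x)=x^2/(2a)$ for $|x|\le a$, and $\psi(x)=|x|-a/2$ otherwise. This function is convex and $1$-Lipschitz. Put $v_t=|\lambda_t-\frac12|+|\mu_t-\frac12|$.

Given the past and the prices, the increment $D_t-D_{t-1}$ lies in $\{-1,0,1\}$. Its mean has absolute value at most $v_t$. Its second moment is $\frac12-2(\lambda_t-\frac12)(\mu_t-\frac12)\ge\frac12-v_t$. Therefore
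$$
\mathbb E[\psi(D_t)-\psi(D_{t-1})]\ge\frac{\Pr(|D_{t-1}|<a)}{4a}-\frac32\,\mathbb E\,v_t .
$$
Sum up to $\tau$ and use $\mathbb E\,\psi(D_\tau)\le8b$. This gives
$$
\sum_t\mathbb E\,v_t\ge\frac23\Big(\frac T{352b}-8b\Big)\ge\frac T{1056b}. \tag{9}
$$

For (i), give every pair the base curves. The two gaps sum to at least $v_t^2/4$, so (9) and Cauchy–Schwarz give $G=\Omega(T/b^2)$.

For (ii), use the customer curve $1-\lambda/2-\frac12(\lambda-\frac12)^+$ and the server curve $-\mu/4-\frac12(\mu-\frac12)^+$. They satisfy Assumption 2.1 with $L=4$. At rate $1/2$, the slope of the customer's profit drops from $1/2$ to $1/4$, and that of the server's drops from $-1/4$ to $-1/2$. With $y=3/8$, the two gaps sum to at least $v_t/8$. So (9) gives $G=\Omega(T/b)$.

In each case, sum over these pairs in (8). Taking the worse of this instance and the one from D.1 completes the proof. ∎
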